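\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}_0}
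\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}

\begin{document}

\title{\bf A short construction of statistical solutions\\ to the Euler system of gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Feireisl's theorem on statistical solutions to the complete Euler system: minimizing the distance to equilibrium selects a Markov semigroup whose energy defect vanishes for large times. There are two simplifications:
\begin{itemize}
\item Measurability of the selection follows by comparing two lower semicontinuous real functions.
\item Decay of the defect follows from one explicit inequality, which bounds its square by the entropy that remains to be produced.
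\end{itemize}
A separate example shows that convergence of the \emph{expected} defect needs an integrability condition on the initial law, which the original proof uses without stating it.
\end{abstract}

\section{Introduction}

Let an inviscid gas fill a bounded regular domain $\Omega \subset R^d$, $d = 1,2,3$. Its density $\vr$, momentum $\vm$ and total entropy $S = \vr s$ obey

\medskip
\noindent{\bf the balance of mass, momentum and energy}
\begin{equation} \label{i1}
\partial_t \vr + \Div \vm = 0, \quad
\partial_t \vm + \Div \Big( \frac{\vm \otimes \vm}{\vr} + p \mathbb{I} \Big) = 0, \quad
\partial_t E + \Div \Big( (E+p) \frac{\vm}{\vr} \Big) = 0;
\end{equation}
{\bf the entropy inequality and the boundary condition}
\begin{equation} \label{i2}
\partial_t S + \Div \Big( S \frac{\vm}{\vr} \Big) \geq 0, \quad \vm \cdot \mathbf{n}|_{\partial \Omega} = 0;
\end{equation}
{\bf the equations of state}
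\begin{equation} \label{i3}
p = \vr \vt = \vr^\gamma \exp \Big( \frac{S}{c_v \vr} \Big), \quad
E = \frac{|\vm|^2}{2 \vr} + c_v p, \quad c_v = \frac{1}{\gamma - 1}, \quad \gamma > 1,
\end{equation}
where $\vt$ is the temperature.

For $d \geq 2$, the problem may have infinitely many weak solutions with the same data \cite{FKKM}. Statistical solutions, which go back to Foias \cite{Foi} and to Vishik and Fursikov \cite{VF}, describe the evolution of a probability distribution of the data. Fanelli and Feireisl \cite{FF} obtained them for viscous gases by transporting the distribution along a measurable semigroup of solutions. For the Euler system, Breit, Feireisl and Hofmanov\'a \cite{BFH} selected such a semigroup among the dissipative solutions of \cite{BF}. They minimized countably many functionals, by the method of Krylov \cite{Kry} and of Cardona and Kapitanski \cite{CK}. Feireisl and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite{FL} reduced the selection to two functionals, and also to a single one, the distance to equilibrium. Feireisl \cite{Fe} built the statistical solution on this last selection and proved that its energy defect tends to zero; see also the survey \cite[Theorem 4.1]{Fe2}.

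We reprove the result of \cite{Fe}, together with the properties of the selection that \cite{Fe} takes from \cite{FL}. The only fact about the Euler system that we quote without proof is the existence of dissipative solutions. The argument is shorter in two places.
\begin{itemize}
\item The measurability theory of \cite{FL} uses set--valued maps, the Hausdorff and Wijsman topologies, and Castaing representations. We use none of these. The minimizer lies in a closed set $K$ exactly when the minimum over $K$ equals the unconstrained minimum, and both minima are lower semicontinuous in the data. Arguments of this type are familiar in optimal control, cf. \cite[Chapter 7]{BS}.

\item The decay proof in \cite{Fe} reconstructs the temperature, raises it until the energy is matched exactly, estimates the jump of the cost, and derives a contradiction along a sequence of times. We keep the idea of restarting with a larger entropy, which is due to \cite{FLY}, \cite{FL}, \cite{Fe}. We apply it once, at time zero, using only that $S \mapsto S + \kappa c_v \vr$ multiplies the energy by at most $e^\kappa$. Taking a supremum then gives the quantitative bound \eqref{s4}.
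\end{itemize}

One point of the statement needs correction. In \cite{Fe}, the expected defect is said to vanish for every initial law, and the proof is by dominated convergence. This requires an integrable majorant, for instance a finite expected energy. We prove the assertion whenever there is such a majorant, prove convergence in probability for every law, and show that the unrestricted assertion is false.

Section \ref{mv} collects known facts on dissipative solutions. The two arguments above are in Section \ref{s}. The main theorem is stated in Section \ref{m} and proved in Section \ref{p}. Section \ref{e} contains the counterexample, on which the proof does not depend.

\section{Dissipative solutions}
\label{mv}

Fix $\underline{s} \in R$ and $\underline{M} > 0$. The states $z = (\vr, \vm, S)$ range in the convex cone
\[
Z = \{ \vr > 0,\ S \geq \underline{s} \vr \} \cup \{ 0 \}.
\]
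Write $\bF = \vm \otimes \vm/\vr + p \mathbb{I}$ and $\vq = S \vm/\vr$ for the fluxes. We let $E$, $\bF$, $\vq$ vanish at $z = 0$, and put $E = \infty$ outside $Z$. The energy $E$ is lower semicontinuous (l.s.c.) and convex. It is strictly convex on $Z$, since the Hessian of $p(\vr,S)$ is positive definite for $\vr > 0$, cf. \cite[Lemma 3.1]{BFH}.

On $Z$ we have $\vr^\gamma \leq C E$, $|\vm|^2 \leq 2 \vr E$, and $|s| \leq C \exp(s/(4 \gamma c_v)) = C p^{1/(4\gamma)} \vr^{-1/4}$. Hence
\begin{equation} \label{mv1}
|z| + |\vq| \leq C \vr^{\frac14} (1 + E)^{\frac12 + \frac{1}{4\gamma}} \leq C (1+E)^{\frac1\beta}, \quad \beta = \frac{2 \gamma}{\gamma + 1} > 1.
\end{equation}
In particular, the sublevel sets of $E$ are compact, and $\vq$ is continuous on them.

Let $H = W^{-\ell,2}(\Omega; R^{d+2})$, $\ell > d$. The phase space is
\[
\cP = \Big\{ a = (U_0, \cE) \ \Big|\ U_0 = (\vr_0, \vm_0, S_0),\ \intO{E(U_0)} \leq \cE,\ M_0 := \intO{\vr_0} \geq \underline{M} \Big\} \subset H \times R.
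\]
By \eqref{mv1}, sets of bounded energy are bounded in $L^\beta$. They are therefore precompact in $H$, and on them convergence in $H$ means weak convergence in $L^\beta$. Thus $\cP$ is closed, $M_0$ and $\intO{S_0}$ are continuous on $\cP$, and $\intO{E(U_0)}$ is l.s.c. The \emph{energy defect}
\[
d_E(a) = \cE - \intO{E(U_0)} \in [0, \cE)
\]
is consequently a Borel function on $\cP$.

\begin{Definition}[\bf Dissipative solution] \label{mvD}
Let $a = (U_0, \cE) \in \cP$. The set $\cU[a]$ of \emph{dissipative solutions} consists of the left continuous maps $U = (\vr, \vm, S): [0,\infty) \to H$ such that $U(0) = U_0$, $(U(t), \cE) \in \cP$ for all $t$, and the following holds. There are a measurable family $\cV_{t,x}$ of probability measures on $Z$ with barycentre $U(t,x)$, and a measure $\fC \in L^\infty_{\rm weak-*}(0,\infty; \cM^+(\Ov\Omega; R^{d \times d}_{\rm sym}))$ with positive semidefinite values, such that
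\begin{align}
\Big[ \intO{\vr \varphi} \Big]_{t_1}^{t_2} &= \int_{t_1}^{t_2} \intO{\vm \cdot \Grad \varphi} \dt, \label{mv2} \\
\Big[ \intO{\vm \cdot \bfphi} \Big]_{t_1}^{t_2} &= \int_{t_1}^{t_2} \Big( \intO{\langle \cV; \bF \rangle : \Grad \bfphi} + \int_{\Ov\Omega} \Grad \bfphi : \D \fC \Big) \dt, \label{mv3} \\
\Big[ \intO{S \varphi} \Big]_{t_1}^{t_2} &\geq \int_{t_1}^{t_2} \intO{\langle \cV; \vq \rangle \cdot \Grad \varphi} \dt \label{mv4}
\end{align}
for all $0 \leq t_1 \leq t_2$ and all $\varphi, \bfphi \in C^1(\Ov\Omega)$ with $\varphi \geq 0$, $\bfphi \cdot \mathbf{n}|_{\partial \Omega} = 0$, and
\begin{equation} \label{mv5}
\intO{\langle \cV; E \rangle} + c \int_{\Ov\Omega} \D \tr \fC \leq \cE \ \mbox{ for a.a. } t > 0, \quad c = \min \Big\{ \frac12, \frac{c_v}{d} \Big\}.
\end{equation}
\end{Definition}

This is the usual time--integrated form of the definition in \cite{Fe}, cf. \cite[Section 3.2]{BFH}; our $S(t)$ is the $S(t-)$ of those papers. We have fixed two conventions. The constant $c$, whose formula is left incomplete in \cite{Fe}, is the largest one with $c \tr \bF \leq E$. As in \cite{BFH}, the bound $S \geq \underline{s} \vr$ holds on the support of $\cV$, which makes the entropy flux integrable. Sections \ref{s}--\ref{p} use the definition only through the properties below and Lemma \ref{mvL}.

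\begin{itemize}
\item {\bf Existence.} The set $\cU[a]$ is non--empty for every $a \in \cP$, see \cite[Proposition 3.8]{BFH}.

\item {\bf Convexity.} The set $\cU[a]$ is convex, as \eqref{mv2}--\eqref{mv5} are affine in $(U, \cV, \fC)$.

\item {\bf Behaviour in time.} Taking $\varphi = 1$, we see that the mass is constant and $\intO{S}$ is non--decreasing. The latter is bounded by \eqref{mv1}. The integrals in \eqref{mv2}, \eqref{mv3} are Lipschitz in $t$, and the one in \eqref{mv4} is Lipschitz plus non--decreasing. So $\vr$, $\vm$ are continuous, $U(t+)$ exists in $H$, and $S(t) \leq S(t+)$.

\item {\bf Restarting.} Let $U \in \cU[a]$ and $b = (U(\tau), \cE)$. Then $U(\tau + \cdot) \in \cU[b]$, and $U|_{[0,\tau]}$ followed by any element of $\cU[b]$ belongs to $\cU[a]$. If $a' \in \cP$ differs from $a$ only by a larger entropy $S_0' \geq S_0$, then any element of $\cU[a']$, with its value at $t = 0$ reset to $U_0$, belongs to $\cU[a]$. All of this can be read off from \eqref{mv2}--\eqref{mv5}.
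\end{itemize}

We view solutions as points of $X = L^1((0,\infty), e^{-t} \dt; H)$. The next lemma is standard, cf. \cite[Section 3]{BFH}, \cite[Chapter 5]{FLMS}. We recall its proof because the definitions vary slightly in the literature.

\begin{Lemma}[\bf Sequential stability] \label{mvL}
If $a_n \to a$ in $\cP$ and $U_n \in \cU[a_n]$, then a subsequence of $U_n$ converges to some $U \in \cU[a]$, both in $X$ and in $H$ for a.a. $t$.
\end{Lemma}

\begin{proof}
The values $U_n(t)$ lie in a fixed compact subset of $H$. Their integrals against test functions have uniformly bounded variation on bounded time intervals. By Helly's theorem we may assume $U_n(t) \to U(t)$ for all $t \geq 0$, and hence in $X$. By \eqref{mv5}, we may also assume that $\langle \cV^n; \bF \rangle + \fC^n \to \mathfrak{F}$ weakly-$*$ and that $\cV^n \to \cV$ as Young measures. The latter convergence gives, see \cite{Bal},
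\[
\iint \psi \langle \cV; f \rangle \dx \dt \leq \liminf_{n \to \infty} \iint \psi \langle \cV^n; f \rangle \dx \dt
\]
for bounded $\psi \geq 0$ with bounded support, and l.s.c. $f$ bounded from below. Adding $\ep E$ and letting $\ep \to 0$, we extend this to all $f \geq -C(1+E)^{1/\beta}$ that are l.s.c. on the sublevel sets of $E$.

The components of $\pm z$ and $\pm \vq$, used as $f$, identify the barycentre and the entropy flux. The choice $f = \bF \xi \cdot \xi$, $\xi \in R^d$, shows that $\fC := \mathfrak{F} - \langle \cV; \bF \rangle \geq 0$. The choice $f = E - c \tr \bF \geq 0$ gives \eqref{mv5}. So \eqref{mv2}--\eqref{mv5} hold in the limit. Replacing $S(t)$ by $S(t-)$ for $t > 0$ changes countably many values and preserves these relations.
\end{proof}

\section{Selection criterion}
\label{s}

\subsection{The cost functional}

Write $\cL[f] = \int_0^\infty e^{-t} f(t) \dt$. Following \cite{FL}, \cite{Fe}, we assign to $U \in \cU[a]$ the cost
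\begin{equation} \label{s1}
J(a, U) = \cL \Big[ \intO{\big( E(U) - \Ov\vt S \big)} \Big], \quad \Ov\vt = \frac{\cE}{c_v M_0}.
\end{equation}
Up to an additive constant, the inner integral is the Bregman distance from $U(t)$ to the equilibrium with mass $M_0$ and energy $\cE$. The equilibrium temperature $\Ov\vt$ is continuous on $\cP$ and constant along solutions. A minimizer of $J(a, \cdot)$ on $\cU[a]$ is called an \emph{admissible dissipative solution}.

\subsection{The selected semigroup}

\begin{Proposition}[\bf Selection] \label{sP1}
Each $a \in \cP$ has exactly one admissible dissipative solution $U^a$. The map $(t,a) \mapsto \cS_t a := (U^a(t), \cE)$ is Borel from $[0,\infty) \times \cP$ to $\cP$. It satisfies $\cS_0 = {\rm Id}$ and $\cS_{t + \tau} = \cS_t \circ \cS_\tau$ for all $t, \tau \geq 0$.
\end{Proposition}

\begin{proof}
For a closed set $K \subset X$, let
\[
V_K(a) = \inf \{ J(a,U) \mid U \in \cU[a] \cap K \}, \quad \inf \emptyset = \infty.
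\]
Suppose $a_n \to a$ and $U_n \in \cU[a_n] \cap K$. Lemma \ref{mvL} and Fatou's lemma provide $U \in \cU[a] \cap K$ with $J(a,U) \leq \liminf J(a_n, U_n)$. Therefore $V_K$ is l.s.c., and it is attained when finite. With $K = X$ we obtain a minimizer $U^a$. It is unique for a.a. $t$ by strict convexity, and for all $t$ by left continuity. Now
\begin{equation} \label{s2}
\{ a \mid U^a \in K \} = \{ a \mid V_K(a) = V_X(a) \}
\end{equation}
is a Borel set, so $a \mapsto U^a \in X$ is Borel. For $t > 0$, $U^a(t)$ is the limit of the averages of $U^a$ over $(t - t/n, t)$. Each average is continuous in $(t,U) \in (0,\infty) \times X$, so $\cS$ is Borel.

Let $b = \cS_\tau a$, and let $W$ be $U^a|_{[0,\tau]}$ followed by $U^b$. Minimality of $U^a$ and of $U^b$ gives
\[
0 \leq J(a, W) - J(a, U^a) = e^{-\tau} \big( J(b, U^b) - J(b, U^a(\tau + \cdot)) \big) \leq 0.
\]
By uniqueness $U^a(\tau + \cdot) = U^b$, which is the semigroup property.
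\end{proof}

\subsection{Decay of the energy defect}

For a dissipative solution $U$, write $d_E(t) = d_E(U(t), \cE)$ and $d_E(t+) = d_E(U(t+), \cE)$. Since $E$ increases with $S$, we have $0 \leq d_E(t+) \leq d_E(t)$.

\begin{Proposition}[\bf Vanishing energy defect] \label{sP2}
Every admissible dissipative solution satisfies
\begin{equation} \label{s4}
\sup_{t \geq \tau} d_E(t)^2 \leq 2 \cE \Ov\vt \Big( \lim_{t \to \infty} \intO{S(t)} - \intO{S(\tau)} \Big) \quad \mbox{for all } \tau \geq 0.
\end{equation}
In particular, $d_E(t) \to 0$ and $d_E(t+) \to 0$ as $t \to \infty$.
\end{Proposition}

\begin{proof}
Put $\delta(t) = d_E(t)/\cE \in [0,1)$ and $h(t) = (c_v M_0)^{-1} \intO{S(t)}$. Then $J = \cE (1 - \cL[\delta + h])$, so the admissible solution maximizes $\cL[\delta + h]$.

Let $\kappa = - \log(1 - \delta(0))$, and replace $S_0$ by $S_0 + \kappa c_v \vr_0$. By \eqref{i3}, this multiplies the pressure by $e^\kappa$ and leaves the kinetic energy unchanged. The new energy is at most $e^\kappa (1 - \delta(0)) \cE = \cE$, so the new data lie in $\cP$. Any solution issuing from them is a competitor in $\cU[a]$. Its defect is non--negative, and its normalized entropy is at least $h(0) + \kappa$ for $t > 0$. Hence the admissible solution satisfies $h(0) + \kappa \leq \cL[\delta + h]$. By the semigroup property, we may apply this at any time $t \geq 0$:
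\begin{equation} \label{s5}
h(t) - \log(1 - \delta(t)) \leq \cL \big[ (\delta + h)(t + \cdot) \big].
\end{equation}

Let $\Ov\delta = \sup_{t \geq \tau} \delta(t)$, and let $h_\infty < \infty$ be the limit of the non--decreasing function $h$. As $-\log(1-\delta) \geq \delta + \delta^2/2$, inequality \eqref{s5} gives
\[
h(\tau) + \delta(t) + \tfrac12 \delta(t)^2 \leq \Ov\delta + h_\infty \quad \mbox{for all } t \geq \tau.
\]
Taking the supremum over $t$, we get $\Ov\delta^{\,2} \leq 2 (h_\infty - h(\tau))$, which is \eqref{s4}.
\end{proof}

\section{Statistical solutions -- the main theorem}
\label{m}

Let $\mathfrak{P}[\cP]$ be the set of Borel probability measures on $\cP$, with the narrow topology.

\begin{Definition}[\bf Statistical solution]
The \emph{statistical solution} of the Euler system is the family of operators $\cM_t: \mathfrak{P}[\cP] \to \mathfrak{P}[\cP]$, $t \geq 0$, where $\cM_t \sigma$ is the image of $\sigma$ under $\cS_t$.
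\end{Definition}

\begin{Theorem} \label{mT}
The statistical solution is well defined and has the following properties.
\begin{enumerate}
\item {\bf Markov semigroup.} We have $\cM_0 = {\rm Id}$ and $\cM_{t+\tau} = \cM_t \circ \cM_\tau$. Each $\cM_t$ commutes with convex combinations and maps the Dirac mass at $a$ to the Dirac mass at $\cS_t a$. For every $\sigma$, the curve $t \mapsto \cM_t \sigma$ is left continuous with right limits.

\item {\bf Regularity.} The dual operators are $\cM_t^* \cG = \cG \circ \cS_t$. They map bounded Borel functions, in particular bounded continuous ones, to bounded Borel functions.

\item {\bf Vanishing energy defect.} For every $\sigma \in \mathfrak{P}[\cP]$ and $\ep > 0$,
\begin{equation} \label{m1}
\int_{\cP} \frac{d_E}{\cE} \, \D \cM_t \sigma \to 0, \quad (\cM_t \sigma) \{ d_E > \ep \} \to 0 \quad \mbox{as } t \to \infty.
\end{equation}
If $\int_{\cP} \cE \, \D \sigma < \infty$, or more generally if the functions $d_E \circ \cS_t$ have a common $\sigma$--integrable majorant for large $t$, then
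\begin{equation} \label{m2}
\int_{\cP} d_E \, \D \cM_t \sigma \to 0 \quad \mbox{as } t \to \infty.
\end{equation}
\end{enumerate}
\end{Theorem}

\section{Proof of the main theorem}
\label{p}

By Proposition \ref{sP1}, $\cS_t$ is Borel. So $\cM_t \sigma$ is well defined, and
\begin{equation} \label{p1}
\int_{\cP} \cG \, \D \cM_t \sigma = \int_{\cP} \cG(\cS_t a) \, \D \sigma(a)
\end{equation}
for every bounded or non--negative Borel function $\cG$.

\begin{enumerate}
\item The algebraic properties follow from \eqref{p1} and the semigroup property of $\cS_t$. Each orbit $t \mapsto \cS_t a$ is left continuous, and it has right limits given by the Borel maps $\cS_{t+} = \lim_n \cS_{t + 1/n}$. Apply dominated convergence in \eqref{p1} with $\cG$ bounded and continuous. It shows that $\cM_t \sigma$ is left continuous, and that its right limit is the image of $\sigma$ under $\cS_{t+}$.

\item The formula for $\cM_t^*$ is \eqref{p1}.

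\item By Proposition \ref{sP2}, $d_E(\cS_t a) \to 0$ for every $a$. Moreover, $0 \leq d_E(\cS_t a) \leq \cE$, and $\cE$ is constant along orbits. Dominated convergence in \eqref{p1}, with $\cG$ equal to $d_E/\cE$, $\mathbf{1}_{\{d_E > \ep\}}$ and $d_E$, yields \eqref{m1} and \eqref{m2}. \qed
\end{enumerate}

\section{The integrability condition cannot be omitted}
\label{e}

We show that an admissible solution may keep a large defect for a long time. The reason is that a defect allows a stress $\fC$, and this stress can slow down a shear flow. The proof combines the relative energy method \cite{Daf} with an explicit competitor. Rotational subsolutions in an annulus were used for a different purpose in \cite{BSW}.

\begin{Proposition}[\bf Persistent defect] \label{eP}
Let $\Omega = \{ x \in R^2 \mid 1 < |x| < 2 \}$, and let $\gamma$, $\underline{s}$, $\underline{M}$ be arbitrary. For any $T, D > 0$ there is $a \in \cP$ such that $d_E(\cS_t a) \geq D/2$ for a set of times $t > T$ of positive measure. Consequently, \eqref{m2} fails for some $\sigma \in \mathfrak{P}[\cP]$.
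\end{Proposition}

\begin{proof}
Set $\ep = e^{-T}/12$. We shall first fix $\eta \in (0,1)$ small, with $e^{\eta T} \leq 1 + \ep$, and then take $\mu$ large.

\medskip
\noindent{\bf Step 1: The data.} In polar coordinates $(r, \phi)$, let $\bA = \ve_r \otimes \ve_\phi + \ve_\phi \otimes \ve_r$. This matrix has eigenvalues $\pm 1$. Let $U_*$ be the steady flow with velocity, temperature and density
\[
\vv = v(r) \ve_\phi, \quad v = 2 c \eta \, r \log r, \quad \Theta = \mu^\gamma, \quad
\vr_* = \mu \exp \Big( \frac{1}{\Theta} \int_1^r \frac{v(y)^2}{y} \, \D y \Big).
\]
The symmetric part of $\Grad \vv$ is $c \eta \bA$. Take $a = (U_*, \cE)$ with $\cE = \intO{E(U_*)} + D$. The specific entropy is $s_* = c_v \log \mu + o(1)$, so $a \in \cP$ for large $\mu$. Also $\Theta \leq \Ov\vt \leq \Theta + O(1)$. By \eqref{s1}, the admissible solution maximizes
\[
\cL[d_E + \Ov\vt \Sigma], \quad \mbox{where } \Sigma(t) = \intO{(S(t) - S_*)} \geq 0.
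\]

\medskip
\noindent{\bf Step 2: An upper bound for every $U \in \cU[a]$.} We have $\nabla_z E(U_*) = (g, \vv, \Theta)$, where $g = (c_v + 1 - s_*) \Theta - v^2/2$ satisfies $\Grad g = -2 c \eta \bA \vv$. The Bregman divergence obeys
\[
E(z | U_*) := E(z) - E(U_*) - \nabla_z E(U_*) \cdot (z - U_*) \geq \frac{|\vm - \vr \vv|^2}{2 \vr}.
\]
Put $B = \intO{E(U | U_*)} \geq 0$ and
\[
\mathcal{R} := B + d_E + \Theta \Sigma = D - \intO{\big( g (\vr - \vr_*) + \vv \cdot (\vm - \vm_*) \big)}.
\]
Test \eqref{mv2} with $g$ and \eqref{mv3} with $\vv$. Since $\tr \bA = 0$ and $\bA \vv \cdot \vv = 0$, we obtain
\begin{align*}
\mathcal{R}' &= - c \eta \Big( \intO{\bA : \Big\langle \cV; \frac{(\vm - \vr \vv) \otimes (\vm - \vr \vv)}{\vr} \Big\rangle} + \int_{\Ov\Omega} \bA : \D \fC \Big) \\
&\leq \eta \Big( \intO{\langle \cV; E(\cdot | U_*) \rangle} + c \int_{\Ov\Omega} \D \tr \fC \Big) \leq \eta (B + d_E).
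\end{align*}
Here we used $c \leq 1/2$ and then \eqref{mv5}. Gronwall's lemma gives $d_E \leq \mathcal{R} \leq D e^{\eta t}$. Moreover, $\cL[\mathcal{R}] = D + \cL[\mathcal{R}']$ and $\eta < 1$ give $\cL[d_E + \Theta \Sigma] \leq D + \eta \cL[d_E]$. Thus
\begin{equation} \label{e1}
d_E(t) \leq D e^{\eta t}, \quad \cL[d_E + \Ov\vt \Sigma] \leq \frac{\Ov\vt}{\Theta} \big( D + \eta \cL[d_E] \big).
\end{equation}

\medskip
\noindent{\bf Step 3: A competitor.} Choose a radial $\chi \in C_c^\infty(\Omega)$ with $0 \leq \chi \leq 1$ and $\intO{\chi} \geq (1-\ep)|\Omega|$. Then $\Div (\chi \bA) = f \ve_\phi$ with $f = \chi' + 2\chi/r$, and $\intO{v f} = -2 c \eta \intO{\chi}$. Put
\[
P = \frac{D}{2c|\Omega|}, \quad b = (1 - 2\ep) P, \quad L = \log \frac1\ep, \quad
w = v + \frac{b f}{\vr_*} \min\{t, L\}, \quad Y = \vr_* (w^2 - v^2).
\]
Uniformly in $(t,x)$, we have $Y = 2 b v f \min\{t,L\} + O(1/\mu) = O(\eta + 1/\mu)$. So $|Y| \leq c \ep P$ if $\eta$ is small and $\mu$ is large. Define
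\[
\widetilde U = (\vr_*, \vr_* w \ve_\phi, S_*), \quad
\fC = (1-\ep) P \mathbb{I} - \mathbf{1}_{t < L} \, b \chi \bA - Y \ve_\phi \otimes \ve_\phi \geq 0,
\]
and let $\cV$ be the Dirac mass at $\widetilde U$.

The fluxes of mass and entropy are solenoidal and tangential, so \eqref{mv2} and \eqref{mv4} hold. Relation \eqref{mv3} holds because $U_*$ is steady and
\[
\bF(\widetilde U) + \fC = \bF(U_*) + (1-\ep) P \mathbb{I} - \mathbf{1}_{t<L} \, b \chi \bA.
\]
The left side of \eqref{mv5} equals $\cE - \ep D + (\frac12 - c) \intO{Y}$, which is at most $\cE$. Hence $\widetilde U \in \cU[a]$. Its defect is $\widetilde d_E = D - \frac12 \intO{Y}$. As $\cL[\min\{t,L\}] = 1 - \ep$, we find
\begin{equation} \label{e2}
\cL[\widetilde d_E] = D + 2 c \eta b (1 - \ep) \intO{\chi} + O(1/\mu) \geq D + (1 - 4\ep) \eta D - O(1/\mu).
\end{equation}

\medskip
\noindent{\bf Step 4: Comparison.} The admissible solution satisfies $\cL[d_E + \Ov\vt \Sigma] \geq \cL[\widetilde d_E]$. With $\eta$ fixed, $\Ov\vt/\Theta \to 1$ as $\mu \to \infty$. So \eqref{e1} and \eqref{e2} give $\cL[d_E] \geq (1 - 5\ep) D$ for large $\mu$. The first bound in \eqref{e1} now yields
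\[
\int_T^\infty e^{-t} d_E \dt \geq (1 - 5\ep) D - (1+\ep)(1 - e^{-T}) D \geq (e^{-T} - 6 \ep) D = \frac{D}{2} \int_T^\infty e^{-t} \dt.
\]
This proves the first claim.

For the second, choose $a_n \in \cP$ and $t_n > n$ with $d_E(\cS_{t_n} a_n) \geq 4^n$, and let $\sigma = \sum_{n \geq 1} 2^{-n} \delta_{a_n}$. Then $\int_{\cP} d_E \, \D \cM_{t_n} \sigma \geq 2^n$.
\end{proof}

\section{Conclusion}

Given the standard properties of dissipative solutions, Theorem \ref{mT} rests on the identity \eqref{s2} and the inequality \eqref{s5}. The resulting estimate \eqref{s4} converts any rate of convergence of the total entropy into a rate of decay of the defect. It does not provide a rate by itself.

It is asked in \cite{Fe} whether the selected solution is a weak solution, in the sense that $d_E(t) = 0$ for a.a. $t$. Proposition \ref{eP} shows that this fails for some data in $\cP$. Those data have a positive initial defect, and we do not settle the question for data with $\cE = \intO{E(U_0)}$.

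\end{document}
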